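# The Kruskal–Katona theorem and its equality cases in one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serra and Vena characterized the families that attain equality in the Kruskal–Katona theorem, answering a question of Füredi and Griggs. Their proof rests on a binomial inequality established by a long case analysis. We prove their theorem by one short induction, which proves the Kruskal–Katona bound at the same time. It uses only Pascal's rule and elementary facts about the colex order, which we also prove.

## 1. The theorem

All families are finite. The *shadow* $\Delta S$ of a family $S$ of $k$-sets consists of the $(k-1)$-sets contained in some member of $S$.

A *sequence* means a strictly decreasing, possibly empty, sequence $\mathbf a=(a_0,\dots,a_t)$ of non-negative integers. Put
$$\binom{\mathbf a}{r}=\sum_j\binom{a_j}{r-j},\qquad \mathbf a-1=(a_0-1,\dots,a_t-1),$$
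where $\binom uv=0$ unless $0\le v\le u$.

For $k\ge1$, every integer $m\ge0$ has a unique *$k$-binomial decomposition* $m=\binom{\mathbf a}{k}$, in which $a_j\ge k-j\ge1$ for all $j$. Define
$$f_k(m)=\binom{\mathbf a}{k-1}.$$
A family $S$ of $k$-sets is *extremal* if $|\Delta S|=f_k(|S|)$. For $m\ge1$ we also write
$$p=\binom{\mathbf a-1}{k},\qquad q=\binom{\mathbf a-1}{k-1}.$$
These numbers depend only on $k$ and $m$, and $p+q=m$ by Pascal's rule.

**Theorem 1.** *Let $k\ge2$, let $S$ be a family of $m\ge1$ sets of size $k$, and let $x$ be any element of a member of $S$. Let*
$$B=\{X\in S:x\notin X\},\qquad C=\{X\setminus\{x\}:x\in X\in S\}$$
*be the deletion and the link of $x$, and put $b=|B|$, $c=|C|$. Then $|\Delta S|\ge f_k(m)$, with equality if and only if one of the following holds:*

*(i) $b>p$, $\;C\subseteq\Delta B$, both $B$ and $C$ are extremal, and $f_k(b)+f_{k-1}(c)=f_k(m)$;*

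*(ii) $b=p$, $\;\Delta B\subseteq C$, and $C$ is extremal.*

The inequality is the Kruskal–Katona theorem [6, 8]. The equality statement is the main theorem of Serra and Vena [10, Theorem 3], who write $S\setminus S(x)$ for $B$ and $S(x)\setminus x$ for $C$. Since $x$ is arbitrary, Theorem 1 contains both of their assertions. An extremal family satisfies $b\ge p$ and one of (i), (ii) at every $x$, and (i) or (ii) at a single $x$ implies extremality.

### Previous work

Füredi and Griggs [4] asked for a characterization of the extremal families. The only proof of the full statement above that I know of is the one in [10]. It depends on a numerical inequality [10, Lemma 2], whose proof occupies Section 4 of that paper. That proof uses translation-invariant binomial identities and a recursive reduction of "walls", "rubble" and "pavement" with many cases. The authors remark that they did not find a way to derive the relevant case of this inequality from the Kruskal–Katona theorem. Their sequel [11] gives a different characterization by related methods.

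Three older ideas are relevant.

- Eckhoff and Wegner [2] (see also Daykin [1]) deduce the Kruskal–Katona bound from the separately proved inequality $f_k(b+c)\le\max\{f_k(b),c\}+f_{k-1}(c)$. The converse deduction appears in the exercises of [7, §7.2.1.3]. Inequality (6) below is a case of this inequality.
- Frankl [3] proves the bound by shifting repeatedly and then showing that the element $1$ has degree at least $q$. The counting in Step 1 and in (4) below is his. Step 1 is also used in [10].
- Hilton [5] replaces the link and the deletion by colex segments. Lasoń [9] combines this replacement with an averaging argument and the Kruskal–Katona theorem to show that an extremal family has *some* element whose link and deletion are extremal. We use the same replacement in Step 3.

### What is new

The contribution is the proof. Its point is that a *single* Hilton replacement, made at an element of degree less than $q$, produces a family with an element of degree at least $q$. This reduces the hard case of the induction to the easy case, for the same $k$ and $m$.

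One short step (Step 3) therefore replaces Section 4 of [10]. The proof is also simpler than what one gets by appending an equality analysis to one of the classical proofs above, because no preliminary proof of the bound is needed. There is no shifting lemma, no iterated compression, no averaging to find a suitable element, and no rearrangement of binomial sums.

Sections 2 and 3 contain the whole proof. Section 4 is not needed for Theorem 1. It shows that the method also recovers the numerical lemma of [10] in full.

## 2. Standard facts about the colex order

Order all finite sets $X$ of positive integers by the value of $\sum_{i\in X}2^i$. This is the *colex order*. Let $I_k(m)$ consist of the first $m$ sets of size $k$.

Call a family $F$ a *near-cone* if $W\cup\{1\}\in F$ whenever $W\in\Delta F$ and $1\notin W$. Every $I_k(m)$ is a near-cone, because $W\cup\{1\}$ is the first $k$-set containing $W$.

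**Lemma 2.**

*(a) For $k\ge1$ we have $\Delta I_k(m)=I_{k-1}(f_k(m))$. In particular, $f_k$ is non-decreasing.*

*(b) For $k\ge2$ and $m\ge1$ we have $f_k(m)=q+f_{k-1}(q)$, and $f_k(b)\ge q$ for every $b>p$.*

*Proof.* For any sequence $\mathbf a$, let $K(\mathbf a)$ consist of the sets that strictly precede $\{a_0+1,\dots,a_t+1\}$, and let $K_r(\mathbf a)$ be its family of $r$-sets. Classify the members by the largest element $a_j+1$ at which they differ from that set. This lists each member of $K(\mathbf a)$ exactly once, as
$$\{a_0+1,\dots,a_{j-1}+1\}\cup Y,\qquad 0\le j\le t,\quad Y\subseteq\{1,\dots,a_j\}.$$
Hence $K_r(\mathbf a)=I_r\big(\binom{\mathbf a}{r}\big)$. Moreover, for $r\ge1$,
$$\Delta K_r(\mathbf a)=K_{r-1}(\mathbf a)\qquad\text{if }a_j\ge r-j\text{ for all }j.\tag{1}$$
Indeed, $K(\mathbf a)$ is closed under taking subsets. Conversely, a member of size $r-1$ has $|Y|=r-1-j<a_j$, so its $Y$ can be enlarged.

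Now let $\mathbf a$ be the $k$-binomial decomposition of $m$. Then (1) with $r=k$ is (a).

Applying (1) to $\mathbf a-1$ with $r=k-1$, and using (a), gives $f_{k-1}(q)=\binom{\mathbf a-1}{k-2}$. So $f_k(m)=q+f_{k-1}(q)$ by Pascal's rule.

Finally, let $b>p$ have $k$-binomial decomposition $\mathbf b$. Then $K(\mathbf b)$ has more $k$-sets than $K(\mathbf a-1)$. Both are initial segments of the same order, so $K(\mathbf b)\supseteq K(\mathbf a-1)$. Counting $(k-1)$-sets gives $f_k(b)\ge q$. ∎

## 3. Proof of Theorem 1

Write $x*F=\{Y\cup\{x\}:Y\in F\}$. Separating the sets that avoid $x$ from those that contain it gives
$$\Delta S=(\Delta B\cup C)\ \sqcup\ (x*\Delta C).\tag{2}$$

We use induction on $k+m$. The bound $|\Delta S|\ge f_k(m)$ is trivial when $k=1$ or $m=0$. Since $b<m$ and $c\le m$, we may assume
$$|\Delta B|\ge f_k(b),\qquad |\Delta C|\ge f_{k-1}(c).$$
Call $x$ *heavy* if $c\ge q$, and *light* otherwise. Since $b+c=p+q$, the element $x$ is light exactly when $b>p$.

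**Step 1: a heavy element.** If $x$ is heavy, then (2) and Lemma 2 give
$$|\Delta S|\ \ge\ c+|\Delta C|\ \ge\ c+f_{k-1}(c)\ \ge\ q+f_{k-1}(q)\ =\ f_k(m).\tag{3}$$
The three inequalities are equalities exactly when, respectively, $\Delta B\subseteq C$, the family $C$ is extremal, and $c=q$. Together these conditions are (ii). So the theorem holds at a heavy element.

**Step 2: a light element.** If $x$ is light, then Lemma 2(b) gives
$$|\Delta B|\ \ge\ f_k(b)\ \ge\ q\ >\ c.\tag{4}$$
Also, by (2),
$$|\Delta S|\ \ge\ |\Delta B|+|\Delta C|\ \ge\ f_k(b)+f_{k-1}(c).\tag{5}$$
The two inequalities in (5) are equalities exactly when, respectively, $C\subseteq\Delta B$, and both $B$ and $C$ are extremal. The bound and the equality criterion (i) therefore follow once we show that
$$f_k(b)+f_{k-1}(c)\ \ge\ f_k(m).\tag{6}$$

**Step 3: proof of (6).** Take a new element $z$, not a positive integer, and put
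$$T=I_k(b)\ \cup\ \big(z*I_{k-1}(c)\big).$$
By (4) and Lemma 2(a), $I_{k-1}(c)\subseteq\Delta I_k(b)$. So (2), applied to $T$ and $z$, reads
$$\Delta T=\Delta I_k(b)\ \sqcup\ \big(z*\Delta I_{k-1}(c)\big).$$
Thus $|\Delta T|=f_k(b)+f_{k-1}(c)$. The same formula shows that $T$ is a near-cone, since $I_k(b)$ and $I_{k-1}(c)$ are.

Now $T$ is itself a family of $m$ sets of size $k$, and it contains $\{1,\dots,k\}$ because $b\ge1$. The arguments for (3) and (4) used only the induction hypothesis, so they apply to $T$ at the element $1$. Let $B'$ and $C'$ be the deletion and the link of $1$ in $T$. The near-cone property gives $\Delta B'\subseteq C'$, so by (4) the element $1$ cannot be light. It is therefore heavy, and (3) gives $|\Delta T|\ge f_k(m)$. This is (6), and Theorem 1 is proved. ∎

## 4. Two consequences

The same reduction from light to heavy proves the theorem of Füredi and Griggs [4, Theorem 2.1] on iterated shadows.

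**Corollary 3.** *Let $S$ be a family of $k$-sets, and let $\mathbf a$ be the $k$-binomial decomposition of $m=|S|$. Then $|\Delta^iS|\ge\binom{\mathbf a}{k-i}$ for all $i\ge0$. If $S$ is extremal, equality holds for all $i$.*

*Proof.* We may assume $1\le i\le k$. By (1), $\Delta^iI_k(m)$ is a colex segment of size $\binom{\mathbf a}{k-i}$. The inequality follows by iterating Theorem 1 and using Lemma 2(a).

For extremal $S$ we show $|\Delta^iS|=|\Delta^iI_k(m)|$ by induction on $k+m$. The cases $k=1$ and $m=0$ are trivial. Otherwise choose any $x$ as in Theorem 1. As in (2),
$$|\Delta^iS|=|\Delta^iB\cup\Delta^{i-1}C|+|\Delta^iC|.$$

In case (ii), this is $|\Delta^{i-1}C|+|\Delta^iC|$. By induction we may replace $C$ by $I_{k-1}(q)=K_{k-1}(\mathbf a-1)$. By (1), the sum is then
$$\binom{\mathbf a-1}{k-i}+\binom{\mathbf a-1}{k-i-1}=\binom{\mathbf a}{k-i}.$$

In case (i), it is $|\Delta^iB|+|\Delta^iC|$. By induction this equals $|\Delta^iT|$, with $T$ as in Step 3. The family $T$ is extremal by the last condition of (i), and the element $1$ is heavy in it. So $T$ falls under case (ii), which we have just treated. ∎

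Here is the full inequality [10, Lemma 2]. In the lexicographic order, a proper prefix of a sequence counts as smaller than the sequence.

**Corollary 4.** *Let $\mathbf a$ be the $k$-binomial decomposition of $m\ge1$. Let $\mathbf b,\mathbf c$ be sequences with $\mathbf b\ge_{\rm lex}\mathbf a-1$ and $m=\binom{\mathbf b}{k}+\binom{\mathbf c}{k-1}$. Then*
$$\binom{\mathbf a}{r}\le\binom{\mathbf b}{r}+\binom{\mathbf c}{r-1}\qquad\text{for all }r\le k.$$
*If equality holds for $r=k-1$, and $b_j\ge k-1-j$ and $c_j\ge k-2-j$ for all $j$, then equality holds for all $r\le k$.*

*Proof.* Both sides vanish for $r<0$, and both equal $1$ for $r=0$. So we may assume $k\ge2$ and $r\ge1$. The lexicographic hypothesis says that $K(\mathbf a-1)\subseteq K(\mathbf b)$.

Suppose first that also $K(\mathbf a-1)\subseteq K(\mathbf c)$. The inequality then follows from $\binom{\mathbf a}{r}=\binom{\mathbf a-1}{r}+\binom{\mathbf a-1}{r-1}$. Equality for $r=k-1$ forces $K_{k-1}(\mathbf b)=K_{k-1}(\mathbf a-1)$ and $K_{k-2}(\mathbf c)=K_{k-2}(\mathbf a-1)$. Under the stated bounds on $b_j$ and $c_j$, (1) carries these identities to all lower levels.

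Otherwise $K(\mathbf c)\subseteq K(\mathbf b)$, so $L=K(\mathbf b)\cup(z*K(\mathbf c))$ is closed under taking subsets. Its family $L_r$ of $r$-sets has size $\binom{\mathbf b}{r}+\binom{\mathbf c}{r-1}$ and contains $\Delta^{k-r}L_k$. Since $|L_k|=m$, Corollary 3 gives the inequality.

Equality for $r=k-1$ forces $L_k$ to be extremal, with $\Delta L_k=L_{k-1}$. Under the stated bounds, (1) shows that every smaller member of $L$ lies in a member of $L_{k-1}$. Hence $L_r=\Delta^{k-r}L_k$, and Corollary 3 gives equality for every $r\le k$. ∎
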